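\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Multifractal spectrum of power-law random banded matrices\\
to second order at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fractal dimensions $d_q$ of the critical real symmetric power-law
random banded matrix model are derived to second order in the bandwidth
$b\ll1$, for all $q>-1/2$ other than $q=1/2$. Only the first order was
known for this model. The three-site resonances responsible for the
$b^2$ term are summed exactly, and give a single integral of elementary
functions. At the band center $d_1=2\sqrt2\,b+(16-6\pi)b^2$ and
$d_2=\sqrt2\,b+(12-2\pi-8\ln2)b^2$. The small-$q$ law $d_q\simeq1-c_bq$
has $1/c_b=1+2\sqrt2\,b+(24-6\pi)b^2$, which replaces an earlier
numerical fit.
\end{abstract}

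\maketitle

\section{Introduction}

Eigenfunctions at an Anderson transition are multifractal.\cite{EM08}
Their moments scale with the system size $L$ as
\begin{equation}
P_q=\Bigl\langle\sum_x|\psi(x)|^{2q}\Bigr\rangle\propto L^{-\tau_q},
\qquad \tau_q=(q-1)d_q .
\end{equation}
The power-law random banded matrix (PRBM) model\cite{MF96} is critical
for every value of its bandwidth $b$, so these exponents can be studied
at both weak ($b\gg1$) and strong ($b\ll1$) coupling. At weak coupling
$d_q\simeq1-q/2\pi b$, and higher orders are known.\cite{MF96,RO11}

For the real symmetric model at strong coupling, Cuevas\cite{Cu03}
found numerically that
\begin{equation}
d_q=1-c_bq,\qquad 1/c_b=A+Cb,\qquad q\lesssim b,
\label{fit}
\end{equation}
with $A=0.580\pm0.009$ and $C=4.17\pm0.08$.

The analytical theory of this regime rests on Levitov's resonant
pairs.\cite{Le90} From them Mirlin and Evers\cite{ME00} obtained $d_q$ to
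first order in $b$ for $q>1/2$. The range $q<1/2$ is related to it by
\begin{equation}
\tau_q=2q-1+\tau_{1-q},
\label{sym}
\end{equation}
a symmetry derived from the nonlinear $\sigma$ model in
Ref.~\onlinecite{MF06}. Direct strong-coupling calculations for $q<1/2$
were later carried out, again to first order.\cite{MG10,BG12}

The order $b^2$ requires three resonant sites, and is the subject of the
virial expansion.\cite{YK03} For complex Hermitian matrices two
quantities have been found at this order: the level compressibility
$\chi$,\cite{KY06} and the single dimension $d_2$, as a double integral
evaluated numerically.\cite{KO10,KO11} For real symmetric matrices the
expansion has been carried out for two sites.\cite{KY10,KO11} Bogomolny
and Giraud,\cite{BG11} when conjecturing that $\chi+d_1=1$, noted that
the second-order term of $d_1$ was unknown. To our knowledge the $b^2$
term has not been obtained as a function of $q$ in either symmetry class.

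Here we obtain it for the real symmetric model of Ref.~\onlinecite{Cu03}.
The result is Eq.~(\ref{main}). It gives the slope $c_b$ without fitting
parameters, together with the nonlinear dependence on $q$. The
calculation uses the eigenvector components as integration variables.
In these variables the three Gaussian hopping amplitudes decouple, and
the sum over the positions of the three sites becomes elementary.

Section II defines the model and the expansion. Sections III\,A and
III\,B treat $q>1/2$ and $q<1/2$, and Sec.~III\,C tests the result in
three limits. Section IV is a summary.

\section{Model and methods}

The Hamiltonian is a real symmetric matrix on a ring of $L$ sites. Its
entries are independent centered Gaussians with
\begin{equation}
\langle H_{ii}^2\rangle=1,\qquad
\langle H_{ij}^2\rangle=\frac{1}{2\,[1+(r_{ij}/b)^2]}\quad(i\ne j),
\end{equation}
where $r_{ij}$ is the distance along the ring. For $b\ll1$ the standard
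deviation of $H_{ij}$ is $\sigma/r_{ij}$, with $\sigma=b/\sqrt2$, up to a
relative error $O(b^2)$. Let $p$ be the probability density of $H_{ii}$.
At energy $E$ the expansion parameter is
\begin{equation}
\kappa=4\sqrt{2\pi}\,\sigma p(E)=2\sqrt2\,b\,e^{-E^2/2}.
\end{equation}

By translation invariance,
$\rho P_q=\langle\sum_n\delta(E-E_n)|\psi_n(0)|^{2q}\rangle$, where $\rho$
is the density of states per site. Let $H'$ be $H$ with site $0$ removed,
and set
\[
h_i=H_{i0},\qquad u=(H'-E)^{-1}h,\qquad Y=1+|u|^2 .
\]
Then $E$ is an eigenvalue when $H_{00}=E+h\cdot u$. The eigenvector is
proportional to $(1,-u)$, and
$\partial E_n/\partial H_{00}=|\psi_n(0)|^2=1/Y$. Integrating over
$H_{00}$ gives the exact formula
\begin{equation}
\rho P_q=\bigl\langle p(E+h\cdot u)\,Y^{1-q}\bigr\rangle .
\label{exact}
\end{equation}

In the virial expansion, the contribution of a set of sites is
Eq.~(\ref{exact}) evaluated with only those sites and site $0$ present,
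minus the contributions of all proper subsets. For $q>1/2$, a set of $m$
sites contributes $O(b^m)$. This contribution comes from diagonal
entries within $O(\sigma/r)$ of $E$, where $u=O(1)$ and $h\cdot u$ is
small. All densities may therefore be replaced by $p\equiv p(E)$.

For one site at distance $r$, the error of this replacement is
$O(b^2/r^2)+O((b/r)^{2q})$. It is summable over $r$ and changes only the
prefactor of $P_q$. For two sites the error is $o(b^2)$. Also
$\rho=p+O(b^2)$, with no $\ln L$. Hence
\begin{equation}
P_q=1+\sum_xW_1(x)+\sum_{x_1<x_2}W_2(x_1,x_2)+\cdots .
\label{virial}
\end{equation}

As in Refs.~\onlinecite{KO10,KO11}, $\tau_q$ is found order by order as
the coefficient of $-\ln L$ in $\ln P_q$. Power-law scaling requires the
$\ln^2L$ terms to cancel, and we verify that they do. Our results are
coefficients of this expansion; we do not prove that the series
converges.

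With $\gamma_q=\Gamma(q-\frac12)/\Gamma(q-1)$, the first term is
\begin{equation}
W_1(x)=p\Bigl\langle\int d\varepsilon\,
\bigl[(1+h_x^2/\varepsilon^2)^{1-q}-1\bigr]\Bigr\rangle
=-\frac{2\sqrt2\,p\sigma\gamma_q}{|x|}.
\label{W1}
\end{equation}
Its sum over $x$ gives the known\cite{ME00} first-order exponent
$\tau_q^{(1)}=\kappa\gamma_q/\sqrt\pi$.

\section{Results}

\subsection{Large moments ($q>1/2$)}

Let $\varepsilon_1,\varepsilon_2$ be the diagonal entries at $x_1,x_2$,
measured from $E$. Let $h_1,h_2$ couple these sites to site $0$, and let
$k$ couple them to each other. Then
\begin{equation}
\varepsilon_1u_1+ku_2=h_1,\qquad ku_1+\varepsilon_2u_2=h_2,
\end{equation}
and with $F(u_1,u_2)=(1+u_1^2+u_2^2)^{1-q}$,
\begin{equation}
W_2=p^2\Bigl\langle\int d\varepsilon_2\int d\varepsilon_1
\bigl[F(u_1,u_2)-F(h_1/\varepsilon_1,0)-F(0,h_2/\varepsilon_2)+1\bigr]
\Bigr\rangle .
\label{W2}
\end{equation}
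The integrals are taken symmetrically at infinity. Terms odd in
$1/\varepsilon_i$ vanish on averaging over the sign of $k$.
Equation~(\ref{W2}) is analytic in $\operatorname{Re}q>1/2$, so we may
calculate at large $q$ and continue at the end.

\emph{Change of variables.} We trade the potential for the eigenvector,
as in the method of Kunz and Souillard.\cite{KS80} At fixed
$\varepsilon_2$,
\[
u_1=\frac{h_1-kh_2/\varepsilon_2}{\varepsilon_1-k^2/\varepsilon_2}
\]
is a M\"obius function of $\varepsilon_1$ that sends $\infty$ to $0$. At
fixed $u_1$, the same holds for $u_2=(h_2-ku_1)/\varepsilon_2$ as a
function of $\varepsilon_2$. The subtractions in Eq.~(\ref{W2}) remove
the values at $\varepsilon_i=\infty$. They therefore turn the integrals
over $u_i$ into Hadamard finite parts, denoted $\Pf$:
\begin{equation}
W_2=p^2\,\Pf\!\int\frac{du_1\,du_2}{u_1^2u_2^2}\,
\bigl\langle|h_1h_2-kh_1u_1-kh_2u_2|\bigr\rangle\,F(u_1,u_2).
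\label{tree}
\end{equation}
The Jacobian is a sum over the three spanning trees of the triangle. Such
Jacobians are familiar from other random Schr\"odinger
operators.\cite{SZ15}

\emph{Gaussian average.} Write $h_1=\sigma g_2/x_1$, $h_2=\sigma g_1/x_2$
and $k=\sigma g_0/(x_1-x_2)$, with $g_i$ standard Gaussians, and put
$v=x_2/x_1$. The Jacobian factor becomes
\[
\frac{\sigma^2|g_0g_1g_2|}{|x_1x_2(1-v)|}\,
\Bigl|\frac{1-v}{g_0}-\frac{vu_1}{g_1}-\frac{u_2}{g_2}\Bigr| .
\]
Insert
$F=\Gamma(q-1)^{-1}\int_0^\infty d\eta\,\eta^{q-2}e^{-\eta(1+u_1^2+u_2^2)}$
and substitute
\[
\pm\sqrt{2\eta}\,(1,-u_1,u_2)=(g_0a_0,\,g_1a_1,\,g_2a_2).
\]
The exponent becomes $-\sum_ig_i^2a_i^2/2$. The remaining dependence on
the $g_i$ is the factor $|g_0|^{2q}$. The three averages thus separate,
and each follows from
\[
\langle|g|^{2q}e^{-g^2a^2/2}\rangle
=2^q\pi^{-1/2}\,\Gamma(q+\tfrac12)\,(1+a^2)^{-q-1/2}.
\]
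Define
\begin{equation}
d\mu_q(a)=\frac{|a|^{2q-2}\,da}{(1+a^2)^{q+1/2}}=|y|^{2q-2}dy,
\qquad y=\frac{a}{\sqrt{1+a^2}} .
\end{equation}
Integrals against $\mu_0$ are finite parts at $a=0$. We obtain
\begin{align}
W_2&=\frac{(p\sigma)^2N_q}{|x_1x_2|}\int d\mu_q(a_0)\,
\frac{G(a_0,v)}{|1-v|},\qquad
N_q=\frac{(2q-1)\gamma_q}{\sqrt\pi},
\label{W2a}\\
G(a_0,v)&=\iint d\mu_0(a_1)\,d\mu_0(a_2)\,|(1-v)a_0+va_1-a_2| .
\end{align}

\emph{Cancellation of $\ln^2L$.} We have $d\mu_0=-d\omega$, where
$\omega(a)=1/y$. Therefore $\int d\mu_0=-2$ and
$\int d\mu_0(a')\sgn(a-a')=-2\omega(a)$. Integrating the last relation
gives
\begin{equation}
V(a)\equiv\int d\mu_0(a')\,|a-a'|
=2\operatorname{artanh}\sqrt{1-y^2}-\frac{2}{\sqrt{1-y^2}} .
\end{equation}
An integration by parts reduces its moments to a beta function:
\begin{equation}
\int V\,d\mu_q=-\frac{4\sqrt\pi\,\gamma_q}{2q-1}.
\label{Vq}
\end{equation}

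This identity controls both ends of the sum over positions. First,
$G(a_0,0)=-2V(a_0)$. For $v\to0$, Eq.~(\ref{W2a}) thus tends to
$8(p\sigma\gamma_q)^2/|x_1x_2|=W_1(x_1)W_1(x_2)$, with corrections that
vanish as a power of $v$. The limit $v\to\infty$ is the same, by exchange
of the two sites. Second, $\gamma_0=0$, so that
\begin{equation}
G(a_0,1)=\iint d\mu_0\,d\mu_0\,|a_1-a_2|=0 .
\label{zero}
\end{equation}
Hence $W_2$ has no singularity at $x_1=x_2$.

Up to constants, the second-order part of $\ln P_q$ is
$\sum_{x_1<x_2}(W_2-W_1W_1)$. The summand is homogeneous of degree $-2$
and, by the two facts just shown, integrable over $v$. The sum is
therefore linear in $\ln L$, and the lattice and the boundary conditions
affect only its constant term. Since
$dx_1dx_2/|x_1x_2|=(dx_1/|x_1|)(dv/|v|)$, we find
\begin{equation}
\tau_q^{(2)}=2(p\sigma)^2N_q\int K\,d\mu_q,\qquad
K(a_0)=-\frac12\int\frac{dv}{|v|}
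\Bigl[\frac{G(a_0,v)}{|1-v|}+2V(a_0)\Bigr].
\label{tau2}
\end{equation}

\emph{Sum over positions.} We now integrate over $v$ before $a_1$ and
$a_2$. To justify this, replace $\mu_0$ by $\mu_\alpha$. For
$\alpha>1/2$ the order of integration is immaterial, and the finite
parts are the continuation to $\alpha=0$.

No pole interferes with this continuation. The region
$a_1,a_2\sim1-v$ adds to $G$ a term $D(\alpha,v)|1-v|^{4\alpha-1}$, plus
terms smaller by $(1-v)^2$. Here $D$ is smooth in $v$. It vanishes at
$\alpha=0$, because the convolution of two finite parts of $1/a^2$ is
supported at the origin. Its integral against $dv/|1-v|$ has no pole at
$\alpha=0$, because the part linear in $1-v$ cancels between the two
sides of $v=1$. This term therefore drops out. Moreover, the even parts
of the $a$ integrands below contain only even powers of $a$ at the
origin, up to logarithms, so no $1/|a|$ term occurs.

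With $a_{ij}=a_i-a_j$, the integrand is the modulus of a derivative:
\[
\frac{|a_{02}-va_{01}|}{|v(1-v)|}
=\Bigl|\frac{d}{dv}\bigl(a_{02}\ln|v|-a_{12}\ln|1-v|\bigr)\Bigr| .
\]
The function in parentheses has one critical point, $v=a_{02}/a_{01}$.
Adding up its increments gives, as $\delta\to0$,
\begin{equation}
\int_{|1-v|>\delta}\frac{dv}{|v|}\Bigl[\frac{|a_{02}-va_{01}|}{|1-v|}
-|a_{02}|\,\theta(1-|v|)-|a_{01}|\,\theta(|v|-1)\Bigr]
=2|a_{12}|\ln\frac1\delta-2S,
\end{equation}
where $S$ is the modulus of the critical value,
\[
S=\bigl|\,a_{01}\ln|a_{01}|+a_{12}\ln|a_{12}|+a_{20}\ln|a_{20}|\,\bigr| .
\]
After integration over $a_1$ and $a_2$, the step functions reproduce the
term $2V$ of Eq.~(\ref{tau2}). The $\ln\delta$ term vanishes by
Eq.~(\ref{zero}). Thus
\begin{equation}
K(a_0)=\iint d\mu_0(a_1)\,d\mu_0(a_2)\,S .
\end{equation}

\emph{Evaluation of $K$.} The function $K$ is even. We determine it from
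its derivative and its limit at infinity. The ingredients for the
derivative are
\begin{gather*}
\partial S/\partial a_0=\sgn(a_{01}a_{12}a_{20})\,\ln|a_{01}/a_{02}|,\\
\int d\mu_0(a_2)\,\sgn(a_{01}a_{12}a_{20})
=2\,[\omega(a_1)-\omega(a_0)+\sgn a_{01}] .
\end{gather*}
By the symmetry $a_1\leftrightarrow a_2$,
\[
K'(a)=4\int d\mu_0(a')\,[\omega(a')-\omega(a)+\sgn(a-a')]\ln|a-a'| .
\]
The first term vanishes, because $\omega\,d\mu_0=da'/a'^3$ and
$\Pf\int da'\,a'^{-3}\ln|a-a'|=0$ for $a\neq0$.

For the other two, put $a=\sinh t>0$ and $a'=\sinh t'$. Abbreviate
\[
s=\sinh t,\qquad c=\cosh t,\qquad \omega=\coth t,\qquad
\lambda=\ln\tanh(t/2).
\]
Differentiation shows that a primitive of $\ln|a-a'|\,d\mu_0(a')$ is
\[
(\omega-\coth t')\ln|\sinh t'-s|+t'
-\frac1s\ln\Bigl|\tanh\frac{t'}2\Bigr|
-2\omega\ln\cosh\frac{t+t'}2 .
\]
It equals $(\omega\pm1)\ln2\mp\omega t$ at $t'=\pm\infty$, and
$t-\lambda/s-2\omega\ln c$ at $t'=t$. Hence
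\begin{align}
\int d\mu_0(a')\ln|a-a'|&=2\ln2-2\omega t,\\
\int d\mu_0(a')\sgn(a-a')\ln|a-a'|&=2t-2\lambda/s-2\omega\ln(2c^2).
\label{A1}
\end{align}
Combining these gives $dK/dt=8f(t)\coth t$, with
\begin{equation}
f(t)=\frac{t\cosh2t}{\sinh t}-2\cosh t\,\ln(2\cosh t)-\ln\tanh\frac t2 .
\label{f}
\end{equation}

For $a_0\to\infty$ we have $S\simeq|a_{12}|(\ln a_0+1-\ln|a_{12}|)$. By
Eq.~(\ref{zero}),
\[
K(\infty)=-\int B\,d\mu_0,\qquad
B(a)=\int d\mu_0(a')\,|a-a'|\ln|a-a'| .
\]
The function $B$ is even, and $B=-2a\ln a+o(1)$ at large $a$. Its
derivative is the expression (\ref{A1}) minus $2\omega$. Let
$\Lambda(t)=\int_0^t t'dt'/\sinh t'$, so that $\Lambda(\infty)=\pi^2/4$.
A primitive of $\omega B'\,da$ is then
\[
{\cal B}=2tc+\frac4s-2\Bigl(s-\frac1s\Bigr)\ln(2c^2)
-2\lambda\,(t-\omega)+4\Lambda-8\arctan s .
\]
At large $a$, ${\cal B}=-2a\ln a+\pi^2-4\pi+o(1)$. At $t=0$ both
${\cal B}$ and $\omega B$ contain only odd powers of $t$, up to
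logarithms, so they have no finite part. Integration by parts gives
\begin{equation}
K(\infty)=2\lim_{a\to\infty}(\omega B-{\cal B})=8\pi-2\pi^2 .
\end{equation}

\emph{The spectrum.} A last integration by parts yields
\[
\int K\,d\mu_q=\frac{2}{2q-1}\Bigl[K(\infty)
-8\int_0^\infty f(t)\,(\tanh t)^{2q-2}dt\Bigr].
\]
We insert this in Eq.~(\ref{tau2}), use $(p\sigma)^2=\kappa^2/32\pi$, and
add the first-order term. For $q>1/2$, to second order in $\kappa$,
\begin{equation}
\boxed{\;
\begin{gathered}
d_q=\frac{\Gamma(q-\frac12)}{\sqrt\pi\,\Gamma(q)}
\bigl[\kappa+R(q)\,\kappa^2\bigr],\\
R(q)=1-\frac\pi4-\frac1\pi\int_0^\infty f(t)\,(\tanh t)^{2q-2}\,dt,
\end{gathered}\;}
\label{main}
\end{equation}
with $f$ given by Eq.~(\ref{f}). This is our main result.

The function $f$ has the primitive
$2tc-2s\ln(2c)-2\arctan s-t\lambda+2\Lambda$, so that
$\int_0^\infty f\,dt=\pi^2/2-\pi$. Over the same range,
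\[
\int\frac{ts}{c^2}\,dt=-\int\frac{\lambda}{c^2}\,dt=\frac\pi2,\qquad
\int\frac{\ln2c}{c}\,dt=\pi\ln2,
\]
which give $\int_0^\infty f c^{-2}dt=\pi+\pi^2/4-2\pi\ln2$. The
information and correlation dimensions are therefore
\begin{equation}
d_1=\kappa+\Bigl(2-\frac{3\pi}4\Bigr)\kappa^2,\qquad
d_2=\frac\kappa2+\Bigl(\frac32-\frac\pi4-\ln2\Bigr)\kappa^2 .
\label{d12}
\end{equation}
The relative correction changes sign between them: $R(1)\approx-0.356$
and $R(2)\approx0.043$. The first-order formula is thus much more
accurate for $d_2$ than for $d_1$.

\subsection{Small moments ($q<1/2$)}

The remaining exponents follow from the symmetry (\ref{sym}) of
Ref.~\onlinecite{MF06}. Within the virial expansion the symmetry can also
be seen directly, by extending the first-order argument of
Ref.~\onlinecite{BG12}.

For $|q|<1/2$, $P_q$ is dominated by sites $x$ at a distance $r\sim L$
from the center of the eigenfunction. Logarithms come from resonant
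sites much closer than $r$ either to the center or to $x$. Let $\phi$ be
the normalized eigenvector of the first of these two clusters, and
${\cal G}$ the resolvent of the second. To leading order in the coupling
between them,
\[
\psi(x)=-\sum_j{\cal G}_{xj}\,\xi_j,\qquad \xi_j=\sum_lH_{jl}\,\phi(l).
\]
The $\xi_j$ are independent Gaussians of variance $\sigma^2/r^2$,
whatever the form of $\phi$. In the notation of Sec.~II, with $x$ in the
role of site $0$,
\[
\langle|\psi(x)|^{2q}\rangle\propto
r^{-2q}\Bigl\langle\Bigl(\sum_j{\cal G}_{xj}^2\Bigr)^{q}\Bigr\rangle
=r^{-2q}\bigl\langle|H_{xx}-E-h\cdot u|^{-2q}\,Y^{q}\bigr\rangle .
\]
The average over $H_{xx}$ gives a smooth positive function of $h\cdot u$,
which takes the place of $p$ in Eq.~(\ref{exact}). The clusters are
therefore those of Sec.~III\,A with $q$ replaced by $1-q$. Summing over
$x$ gives $P_q\propto L^{1-2q}L^{-\tau_{1-q}}$, which is
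Eq.~(\ref{sym}). For $q\le-1/2$ the moments diverge because of nodes.

Equation~(\ref{sym}) can be written as
\begin{equation}
d_q=1-\frac{q}{1-q}\,(1-d_{1-q}),
\label{small}
\end{equation}
where $d_{1-q}$ is given by Eq.~(\ref{main}). The linear law
$d_q\simeq1-c_bq$ therefore holds for $|q|\ll1$, a range that does not
shrink with $b$. Its slope is
$c_b=1-d_1=1-\kappa+(3\pi/4-2)\kappa^2$. At the band center,
\begin{equation}
\frac1{c_b}=1+2\sqrt2\,b+(24-6\pi)\,b^2
\approx1+2.83\,b+5.15\,b^2 .
\label{slope}
\end{equation}
The first two terms also follow from the first-order
theory.\cite{ME00,MF06,MG10,BG12} The third is new.

The fit (\ref{fit}) gives $c_b>1$ for $b<0.1$. By Eq.~(\ref{small}) this
would mean $d_1<0$, so the fit cannot describe the exponents of $P_q$.
It was obtained by box counting at a fixed ratio of box size to system
size, an estimator that we have not analyzed.

\subsection{Limiting cases ($q=1$, $q\to\infty$, $q\to1/2$)}

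We test Eq.~(\ref{main}) in three ways. The tests involve further
assumptions, and none of them is used in the derivation above.

The first two tests use the thermodynamics of the levels. As in the
ensemble of Moshe, Neuberger, and Shapiro,\cite{MN94} let $n$ sites have
variable positions $X=\operatorname{diag}(x_i)$, and set $\sigma=1$. The
hopping weight is $\exp(-\frac12\sum_{i<j}[X,H]_{ij}^2)$. Confine
positions and energies with $\exp[-\frac\zeta2\operatorname{Tr}(X^2+H^2)]$.
The partition function $Z_n$ is then an integral over two real symmetric
matrices.

We decouple the commutator with an auxiliary matrix,\cite{KK99} here real
antisymmetric. For $n=2,3$ it has one pair of eigenvalues $\pm i\nu$. The
integrals over $X$ and $H$ are Gaussian, and give $Z_1=2\pi/\zeta$ and
\[
Z_2\propto\int\frac{e^{-\nu^2/2}\,d\nu}{\nu^2+\zeta^2},\qquad
Z_3\propto\int\frac{\nu^2e^{-\nu^2/2}\,d\nu}
{(\nu^2+\zeta^2)(\nu^2+4\zeta^2)} .
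\]
The omitted factors are constants times powers of $\zeta$. They are fixed
by $Z_n\simeq Z_1^n/n!$ as $\zeta\to0$, so that
\[
\frac{2Z_2}{Z_1^2}=1-\sqrt{\frac2\pi}\,\zeta+\frac{\zeta^2}2+\cdots,\qquad
\frac{6Z_3}{Z_1^3}=1-3\sqrt{\frac2\pi}\,\zeta+\frac{7\zeta^2}2+\cdots .
\]
For $\zeta\to0$, write $\ln\sum_nz^nZ_n$ as
$\int dx\,dE\,\Pi(ze^{-\zeta(x^2+E^2)/2})$. The local pressure is
$\Pi=z-2\sqrt{2\pi}\,z^2+4\pi^2z^3+\cdots$. Multiplying $z$ and $\Pi$ by
$4\sqrt{2\pi}$ makes the density equal to $\kappa$:
\begin{equation}
\Pi(z)=z-\frac{z^2}2+\frac{\pi z^3}8+\cdots,\qquad \kappa=z\,\Pi'(z).
\end{equation}
We assume that this equation of state also describes the lattice model at
long distances.

(i) The compressibility is
$\chi=\partial\ln\kappa/\partial\ln z=1-\kappa+(3\pi/4-2)\kappa^2$.
Comparison with Eq.~(\ref{d12}) gives $\chi+d_1=1$ through second order,
as conjectured in Ref.~\onlinecite{BG11}.

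(ii) For $q\to\infty$, $Y^{1-q}\simeq e^{-q|u|^2}$. The average over $h$
multiplies the fugacity of a level at distance $x$ and energy
$E+\varepsilon$ by $|\xi|/\sqrt{1+\xi^2}$, where
$\xi=x\varepsilon/(\sigma\sqrt{2q})$. Hence
\[
\tau_q\simeq\frac12\sqrt{\frac q\pi}\int d\xi\,
\Bigl[\Pi(z)-\Pi\Bigl(\frac{z|\xi|}{\sqrt{1+\xi^2}}\Bigr)\Bigr]
=\sqrt{\frac q\pi}\,\Bigl[\kappa+\Bigl(1-\frac\pi4\Bigr)\kappa^2\Bigr].
\]
This agrees with $R(\infty)=1-\pi/4$.

(iii) Let $q=\frac12+\epsilon$. Since $f\simeq1-\ln2t$ at small $t$,
Eq.~(\ref{main}) gives
\[
\tau_q^{(1)}=-\frac{\kappa}{2\pi\epsilon}
\bigl[1-2(1-\ln2)\epsilon+O(\epsilon^2)\bigr],\qquad
\tau_q^{(2)}=\frac{\kappa^2}{8\pi^2\epsilon^3}\bigl[1+O(\epsilon^2)\bigr].
\]
The zeroth-order branches $\tau=0$ and $\tau=2\epsilon$ meet at
$\epsilon=0$. Suppose that they form an avoided crossing compatible with
Eq.~(\ref{sym}). The first order then fixes its two leading constants:
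\[
\tau(\tau-2\epsilon)=\frac\kappa\pi\bigl[1+2(1-\ln2)(\tau-\epsilon)+\cdots\bigr].
\]
Solving this equation to order $\kappa^2$ reproduces both the triple pole
of $\tau_q^{(2)}$ and the absence of a double pole. The poles also show
that Eq.~(\ref{main}) is useful only for $(q-\frac12)^2\gg\kappa$.

\section{Summary}

We have evaluated the three-site term of the virial expansion for the
eigenfunction moments of the real symmetric critical PRBM model. The
$\ln^2L$ terms cancel, and the remaining logarithm gives the $b^2$ term
of $d_q$ for general $q$, Eqs.~(\ref{main}) and (\ref{small}). In
particular, $d_1$, $d_2$, and the slope at $q=0$ are obtained in closed
form. The result agrees with independent calculations at $q=1$ and
$q\to\infty$, and has the singularity expected at $q=1/2$.

The change of variables leading to Eq.~(\ref{tree}) applies to clusters of
any size. The separation of the Gaussian averages, however, used the fact
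that a triangle has as many bonds as sites. The third order will need a
further idea, and the corresponding formula for complex Hermitian
matrices remains to be worked out.

\end{document}
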